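# A short free-field proof of the branching and fusion theorem for $L_k(\mathfrak{osp}_{1|2n})$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Creutzig, Genra and Linshaw on ordinary modules of $L_k(\mathfrak{osp}_{1|2n})$. Deleting the $\beta\gamma$-fields from the $\widehat{\mathfrak{sp}}_{2n}$-singular vectors of a Wakimoto module embeds them in a Fock module of the principal $\mathcal W$-algebra. A character comparison then gives the branching rules at all the levels at once. The tensor equivalence follows by adjunction, without computing fusion rules.

## 1. The theorem

Let $\mathfrak g=\mathfrak{osp}_{1|2n}$ and $\mathfrak s=\mathfrak g_{\bar0}=\mathfrak{sp}_{2n}$. Identify weights with vectors in $\mathbb C^n$, so that the simple roots of $\mathfrak g$ are $\alpha_i=\epsilon_i-\epsilon_{i+1}$ for $i<n$ and $\alpha_n=\epsilon_n$. The Weyl vectors of $\mathfrak s$ and $\mathfrak g$ are $\rho_0=(n,\dots,1)$ and $\rho=\rho_0-(\frac12,\dots,\frac12)$. Both algebras have dominant weights $P_+=\{\lambda\in\mathbb Z^n:\lambda_1\ge\dots\ge\lambda_n\ge0\}$.

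For coprime positive integers $u,v$, put
$$k+n+1=u/v,\qquad v'=2u-v,\qquad \ell+n+1=u/v'.$$
For $\mathfrak s$, the level $k$ is admissible and $\ell$ is non-degenerate admissible exactly when
$$v'\ge 2n\quad(v\text{ odd}),\qquad v'\ge 4n-2\quad(v\text{ even}).\tag{H}$$
Let $\vartheta(x)=x_1$ if $v$ is odd or $n=1$, and $\vartheta(x)=x_1+x_2$ otherwise. Set
$$I=\{\lambda\in P_+:\vartheta(\lambda+\rho_0)<u\},\qquad J=\{\mu\in P_+:\vartheta(\mu+\rho)<v'/2\}.$$
These are the sets $P(u,v)$ and $P^B_Q$ of [CGL]. Condition (H) says that $0\in J$.

Write $U_\lambda$ and $L_\mu$ for the simple highest weight modules of level $k$ over $\widehat{\mathfrak s}$ and $\widehat{\mathfrak g}$. A vector of weight $\nu$ in $L_\mu$ is given parity $\sum\nu_i$. Let $\mathcal W^\ell$ be the principal $\mathcal W$-algebra of $\mathfrak s$, with simple quotient $\mathcal W_\ell$. Let $\mathbf L_{\lambda,\mu}$ be its simple module attached to the central character of the weight $\lambda-2(\ell+n+1)\mu$.

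**Theorem** ([CGL, Theorem 4.2]). *Assume (H), and let $A=L_k(\mathfrak g)$.*

1. *$A$ is a conformal extension of $L_k(\mathfrak s)\otimes\mathcal W_\ell$.*
2. *For $\mu\in J$, and in particular for $A=L_0$,*
$$L_\mu\cong\bigoplus_{\lambda\in I}U_\lambda\otimes\mathbf L_{\lambda,\mu}.$$
3. *Up to parity, the $L_\mu$ with $\mu\in J$ are exactly the simple ordinary $A$-modules.*
4. *Ordinary $A$-modules form a semisimple rigid vertex tensor supercategory. Up to parity shifts, it is braided equivalent to the fusion category with simple objects $\mathbf L_{0,\mu}$, $\mu\in J$.*

In [CGL] the bound for even denominators is printed as $2n+2$, instead of the standard $4n-2$. Lemma 2(ii) below shows that (1) and (3) fail for even $v'$ with $2n+2\le v'<4n-2$. So (H) omits no valid case.

### Previous work

For $n=1$ the branching rules go back to Kac and Wakimoto [KW]; see also [CKLR]. Gorelik and Serganova [GS] proved (3) and semisimplicity using Enright functors. Given their result, rigidity now also follows from the theorem of Etingof and Penneys [EP]; see [CFKLN, Corollary A.3]. Recent work treats boundary levels [LW] and irrational levels [CMY]. These categorical results do not give (1) or (2).

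For general $n$, the only proof of the whole theorem that I know is that of [CGL], whose method is developed further in [CN]. It has three stages.

- At generic level it uses equivariant $\mathcal W$-algebras, Arakawa–Frenkel duality, the Urod theorem and a coset theorem from orthosymplectic triality [CL].
- It specializes the level using several simplicity theorems for cosets.
- It proves that no summand disappears, first for $v=1,2$ and then for all $v$. This uses $\mathcal W$-algebra fusion rules and McRae's rigidity theorem [M].

### What is new

The proof below uses none of those ingredients. It also uses neither [EP] nor the classification in [GS]. Its only substantial inputs about $\widehat{\mathfrak g}$ are the Kac–Wakimoto character formula and the Wakimoto realization. The main new step is Proposition 3.

The same proof gives (1) and (2) for every $k\notin\mathbb Q$, with $I=J=P_+$. This recovers the generic coset theorem and branching rules of [CL, CGL]. Sections 2–5 include this case, except where (H) is assumed.

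Several ideas are borrowed. Comparing screening operators and then deforming the level comes from Arakawa, Creutzig and Linshaw [ACL], who use semi-infinite cohomology in type ADE. The triple product is used at generic level in [CGL]. Lemma 2(ii) uses the "snowflake" idea of [GS]. Lemma 4 is a variant of simplicity arguments in [CKM1, M].

## 2. Notation and standard facts

Let $x\cdot y$ be the standard bilinear form and $|x|^2=x\cdot x$. The normalized invariant form is $\frac12x\cdot y$. Put
$$a=2k+2n+2,\qquad b=a-1,\qquad \xi_\lambda=\frac{\lambda+\rho_0}{a},\qquad \eta_\mu=\frac{\mu+\rho}{b}.$$
Then $\ell+n+1=a/2b$. The lowest conformal weights of $U_\lambda$, $L_\mu$ and $\mathbf L_{\lambda,\mu}$ are
$$h^{\mathfrak s}_\lambda=\tfrac a2(|\xi_\lambda|^2-|\xi_0|^2),\qquad h^{\mathfrak g}_\mu=\tfrac b2(|\eta_\mu|^2-|\eta_0|^2),$$
$$h_{\lambda,\mu}=\tfrac{ab}2(|\xi_\lambda-\eta_\mu|^2-|\xi_0-\eta_0|^2).$$
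Since $a=b+1$, we have $b|\eta|^2+|a\xi-b\eta|^2=a|\xi|^2+ab|\xi-\eta|^2$. With $d(\nu)=\frac12\sum\nu_i(\nu_i+1)$, this gives
$$h^{\mathfrak g}_\mu+d(\lambda-\mu)=h^{\mathfrak s}_\lambda+h_{\lambda,\mu}.\tag{2.1}$$

Consider weights of level $k$ with finite part in $\mathbb Z^n$. An even real root $\alpha+m\delta$ is integral for them exactly when $4mk/|\alpha|^2\in\mathbb Z$. Its shifted reflection acts on both $\xi$ and $\eta$ as the reflection in $x\cdot\alpha+m=0$. So $\widehat{\mathfrak s}$ and $\widehat{\mathfrak g}$ have the same integral Weyl group, the group of isometries
$$G=W\ltimes\Gamma,\qquad \Gamma=\begin{cases}v\mathbb Z^n&v\text{ odd},\\ \frac v2\{m\in\mathbb Z^n:\sum m_i\text{ even}\}&v\text{ even},\\ 0&k\notin\mathbb Q.\end{cases}$$
Here $W$ is the group of signed permutations. Define two actions of $G$ on $\mathbb Z^n$ by $\xi_{g\circ\lambda}=g\xi_\lambda$ and $\eta_{g*\mu}=g\eta_\mu$. For rational $k$, the conditions $\lambda\in I$ and $\mu\in J$ say that $\xi_\lambda$ and $\eta_\mu$ lie in the open fundamental alcove
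$$x_1>\dots>x_n>0,\qquad\vartheta(x)<v/2.$$

Let $\pi^c$ be the Heisenberg vertex algebra of the form $c\,x\cdot y$. Its Fock module $\pi^c_\nu$ has top vector $|\nu\rangle$. Put
$$F_{\lambda,\mu}=\pi^{a/b}_{\lambda-(a/b)\mu},\qquad F=F_{0,0},$$
with the top vector in degree $h_{\lambda,\mu}$. The character of $F_{\lambda,\mu}$ is $f_{\lambda,\mu}=q^{h_{\lambda,\mu}}\prod_{j\ge1}(1-q^j)^{-n}$. Let $m^{\mathfrak s}_\lambda$ and $m^{\mathfrak g}_\mu$ be the Verma characters, graded by weight and conformal weight.

We use the following standard facts. The Wakimoto realization is recalled in Section 4, and the theory of extensions in Section 6.

**(F1) Characters.** For $\lambda\in I$ and $\mu\in J$, with $\varepsilon$ the sign character of $G$,
$$\operatorname{ch}U_\lambda=\sum_{g\in G}\varepsilon(g)m^{\mathfrak s}_{g\circ\lambda},\qquad \operatorname{ch}L_\mu=\sum_{g\in G}\varepsilon(g)m^{\mathfrak g}_{g*\mu},\qquad \operatorname{ch}\mathbf L_{\lambda,\mu}=\sum_{g\in G}\varepsilon(g)f_{g\circ\lambda,\mu}.$$
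The first two are the Kac–Wakimoto formula ([KW]; see also [GS]). The third is from [FKW, A1]. It involves the same group because $u/v$ and $u/v'$ have equal numerators and denominators of equal parity. These $\mathbf L_{\lambda,\mu}$ are $\mathcal W_\ell$-modules [A1, A2].

**(F2) Miura map** [FBZ, Chapter 15; ACL]. There is a graded embedding $\mathcal W^\ell\subset F$ whose image in each degree varies continuously with $\ell$. The module $\mathbf L_{\lambda,\mu}$ is the simple subquotient of $F_{\lambda,\mu}$ containing the top vector. For generic $\ell$,
$$\mathcal W^\ell=\bigcap_i\ker\bar Q_i,\qquad \bar Q_i=\operatorname{Res}_zY\big(|\tfrac ab\alpha_i\rangle,z\big):F\to F_{0,-\alpha_i}.$$
These are the coroot screenings: $\frac ab\alpha_i$ is $\ell+n+1$ times the $i$-th simple coroot of $\mathfrak s$.

**(F3) The two even algebras.** If $k$ is admissible for $\mathfrak s$, ordinary $L_k(\mathfrak s)$-modules form a semisimple vertex tensor category with simple objects $U_\lambda$, $\lambda\in I$ [A3, CHY]. We do not assume that it is rigid. Under (H), the ordinary $\mathcal W_\ell$-modules form a braided fusion category [A2, H].

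## 3. Singular vectors and characters

Let $X$ be a graded $\widehat{\mathfrak s}$-module of level $k$ in category $\mathcal O$, with finite weights in $\mathbb Z^n$. Write uniquely
$$\operatorname{ch}X=\sum_{\lambda\in\mathbb Z^n}m^{\mathfrak s}_\lambda B_\lambda(q).$$
Let $S_\lambda X$ be the space of $\widehat{\mathfrak s}$-singular vectors of finite weight $\lambda$, graded by degree minus $h^{\mathfrak s}_\lambda$.

**Lemma 1.** *Let $\lambda\in I$.*

*(i) The functor $S_\lambda$ is exact, and $\operatorname{ch}S_\lambda X=B_\lambda$.*

*(ii) $S_\lambda X\cap t^{-1}\mathfrak s[t^{-1}]X=0$.*

*(iii) If $\operatorname{ch}X=\sum_{\nu\in I}B_\nu\operatorname{ch}U_\nu$, then $X\cong\bigoplus_{\nu\in I}U_\nu\otimes S_\nu X$.*

*Proof.* Fix a degree, and let $\hat\lambda$ be the corresponding affine weight. It is dominant and non-critical, so it is the largest element of its linkage class [KK]. By [DGK], $X$ is the direct sum of its blocks. The block $X'$ of $\hat\lambda$ has only weights $\le\hat\lambda$. Hence the singular vectors of weight $\hat\lambda$ in $X$ form exactly the top weight space $X'_{\hat\lambda}$. This gives (i) and (ii).

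In (iii), only such blocks occur, and every simple subquotient of $X'$ has highest weight $\hat\lambda$. So $X'_{\hat\lambda}$ generates $X'$, and each of its nonzero vectors generates a simple module. ∎

By PBW and the Jacobi triple product, the odd currents contribute to $m^{\mathfrak g}_\mu$ the factor
$$\prod_{i=1}^n\prod_{j\ge1}(1+e^{\epsilon_i}q^j)(1+e^{-\epsilon_i}q^{j-1})=\prod_{j\ge1}(1-q^j)^{-n}\sum_{\nu\in\mathbb Z^n}e^\nu q^{d(\nu)}.$$
Using (2.1), and the fact that $G$ acts by isometries, we obtain
$$m^{\mathfrak g}_\mu=\sum_{\lambda\in\mathbb Z^n}m^{\mathfrak s}_\lambda f_{\lambda,\mu},\qquad f_{g\circ\lambda,\,g*\mu}=f_{\lambda,\mu}.\tag{3.1}$$

**Lemma 2.** *(i) If $\mu\in J$, then $L_\mu\cong\bigoplus_{\lambda\in I}U_\lambda\otimes S_\lambda L_\mu$ and $\operatorname{ch}S_\lambda L_\mu=\operatorname{ch}\mathbf L_{\lambda,\mu}$.*

*(ii) Suppose only that $k$ is admissible for $\mathfrak s$ and $b>0$. If $\mu\in P_+$ and $L_\mu$ is an $L_k(\mathfrak s)$-module, then $\mu\in J$.*

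*Proof.* (i) By (F1) and (3.1), the coefficients of $\operatorname{ch}L_\mu$ are
$$B_\lambda=\sum_g\varepsilon(g)f_{\lambda,g*\mu}=\sum_g\varepsilon(g)f_{g\circ\lambda,\mu}.$$
Thus $B_{g\circ\lambda}=\varepsilon(g)B_\lambda$, and $B_\lambda=0$ if a reflection fixes $\xi_\lambda$. Every other orbit is free and meets $I$ once. Summing over orbits gives
$$\operatorname{ch}L_\mu=\sum_{\lambda\in I}\operatorname{ch}U_\lambda\operatorname{ch}\mathbf L_{\lambda,\mu}.$$
Now apply Lemma 1.

(ii) Write $\operatorname{ch}L_\mu=\sum_\nu c(\nu)m^{\mathfrak g}_\nu$. Here $c(\mu)=1$, and $c(\nu)=0$ if $h^{\mathfrak g}_\nu<h^{\mathfrak g}_\mu$. By (3.1), $B_\lambda=\sum_\nu c(\nu)f_{\lambda,\nu}$. Since $a,b>0$, all these sums have finitely many terms below any given power of $q$.

Let $s\in G$ be the reflection in the wall $\vartheta(x)=v/2$. By (F3), $L_\mu$ is a sum of modules $U_\lambda$ with $\lambda\in I$. So (F1) gives $B_\lambda+B_{s\circ\lambda}=0$ for all $\lambda$. Multiply by $m_\lambda^{\mathfrak s}$, sum over $\lambda$, and use (3.1):
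$$\sum_\nu\big(c(\nu)+c(s*\nu)\big)m^{\mathfrak g}_\nu=0.$$
Linear independence of Verma characters gives $c(s*\mu)=-1$. Hence $s\eta_\mu\ne\eta_\mu$ and $|s\eta_\mu|\ge|\eta_\mu|$. So $\eta_\mu$ lies strictly on the same side of the wall as the origin, which means $\mu\in J$. ∎

## 4. Projecting singular vectors to Fock modules

Let $C=S_0V^k(\mathfrak g)$. This is the commutant of $V^k(\mathfrak s)$ in $V^k(\mathfrak g)$, so it acts on each $S_\lambda L_\mu$.

**Proposition 3.** *There is a graded vertex algebra homomorphism $p:C\to\mathcal W^\ell$ such that $S_\lambda L_\mu$ is a graded $C$-subquotient of $F_{\lambda,\mu}$ for all $\lambda\in I$ and $\mu\in\mathbb Z^n$.*

We first recall the Wakimoto realization. Let $\mathfrak n=\mathfrak n_0\oplus\mathfrak n_1$ be the positive nilpotent subalgebra of $\mathfrak g$, split by parity. Let $N$ be its supergroup and $N_0$ the even subgroup. Use on $N$ the coordinates
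$$\exp\Big(\sum_{\alpha>0\text{ even}}x_\alpha e_\alpha\Big)\exp\Big(\sum_i\theta_ie_{\epsilon_i}\Big).$$
Let $\mathcal D$ be the $\beta\gamma$-system of the $x_\alpha$, and $\mathcal E$ the fermionic system of the $\theta_i$. A vector field on $N$ gives a current in $\mathcal D\otimes\mathcal E$ by the substitution
$$x_\alpha,\ \partial_{x_\alpha},\ \theta_i,\ \partial_{\theta_i}\ \longmapsto\ \gamma_\alpha,\ \beta_\alpha,\ \psi_i^*,\ \psi_i.$$
These generators have weights $-\alpha,\alpha,-\epsilon_i,\epsilon_i$ and degrees $0,1,0,1$. Put $\mathbb W_\mu=\mathcal D\otimes\mathcal E\otimes\pi^b_\mu$, with $|\mu\rangle$ in degree $h^{\mathfrak g}_\mu$.

**(F4) Wakimoto realization** (Feigin–Frenkel, see [FBZ]; for superalgebras, [R]). There is a graded homomorphism $V^k(\mathfrak g)\to\mathbb W_0$, polynomial in $k$, with the following properties.

- The subalgebra $\mathfrak n$ acts by the currents of left translation.
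- The Cartan currents are $h^{\mathcal D}+h^{\mathcal E}+\phi$. Here $h^{\mathcal D}$ and $h^{\mathcal E}$ are the quadratic currents measuring weight, and $\phi$ generates $\pi^b$.
- The vector $|\mu\rangle$ is a highest weight vector. So $L_\mu$ is a subquotient of $\mathbb W_\mu$.
- The image is killed by $Q_i=\operatorname{Res}_zY(e_i^R\otimes|-\alpha_i\rangle,z)$, where $e_i^R$ is the current of right translation by $e_{\alpha_i}$.

These statements hold in any homogeneous coordinates. An anomaly in a coordinate change would be a function of positive weight or a one-form of non-negative weight on $N$, and there are none. For the same reason, left and right currents commute.

*Proof of Proposition 3.*

**Step 1: the projection.** In our coordinates the left $\mathfrak n_0$-currents lie in $\mathcal D$. Let $\mathcal P\subset\mathcal D$ be the subalgebra generated by the $\gamma_\alpha$. It is the ring of functions on $N_0[[t]]$, and its weights are $\le0$. By PBW,
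$$\mathcal D=U(t^{-1}\mathfrak n_0[t^{-1}])\otimes\mathcal P,\tag{4.1}$$
for either the left or the right currents of $N_0$.

Take the right currents in (4.1). Left invariant functions on a group are constant, so the algebra $R=\mathcal D^{\mathfrak n_0[t]}$ of left invariants is generated by the right currents. Therefore $R=\mathbb C\mathbf 1\oplus R_+$, where $R_+$ is an ideal with strictly positive weights. Dividing by $R_+$ gives maps
$$p:\mathbb W_\mu^{\mathfrak n_0[t]}=R\otimes\mathcal E\otimes\pi^b_\mu\longrightarrow\mathcal E\otimes\pi^b_\mu$$
that are compatible with vertex operators.

**Step 2: injectivity.** Now take the left currents in (4.1). Since $\mathcal P$ has no positive weights, $R_+\subset t^{-1}\mathfrak n_0[t^{-1}]\mathcal D$. By Lemma 1(ii), $p$ is injective on $S_\lambda\mathbb W_\mu$.

**Step 3: the image.** The boson–fermion correspondence gives $\mathcal E=\bigoplus_{\nu\in\mathbb Z^n}\pi^1_\nu$, with $|\nu\rangle$ in degree $d(\nu)$. The currents $h^{\mathcal E}+\phi$ and $h^{\mathcal E}-\phi/b$ commute with each other and generate $\pi^a$ and $\pi^{a/b}$. Hence
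$$\mathcal E\otimes\pi^b_\mu=\bigoplus_\lambda\pi^1_{\lambda-\mu}\otimes\pi^b_\mu=\bigoplus_\lambda\pi^a_\lambda\otimes F_{\lambda,\mu}.\tag{4.2}$$

Let $w\in S_\lambda\mathbb W_\mu$. Its component of $\mathcal D$-weight zero is $\mathbf 1\otimes p(w)$. The Cartan currents preserve $\mathcal D$-weight, and the non-negative modes of $h^{\mathcal D}$ kill $\mathbf 1$. So $p(w)$ is a highest weight vector of weight $\lambda$ for $\pi^a$. We obtain an embedding
$$p:S_\lambda\mathbb W_\mu\hookrightarrow|\lambda\rangle\otimes F_{\lambda,\mu},$$
which is graded by (2.1).

Taking $\lambda=\mu=0$ gives a homomorphism $p:C\to F$, for which all these embeddings are $C$-linear. Since $S_\lambda$ is exact, $S_\lambda L_\mu$ is a subquotient of $F_{\lambda,\mu}$.

**Step 4: $p(C)\subset\mathcal W^\ell$.** The current $e_i^R$ lies in $R\otimes\mathcal E$. Its projection consists of the terms without $\beta$ or $\gamma$, so it is the current of the vector field induced on $N_0\backslash N$.

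For $i<n$ that vector field is a nonzero multiple of $\theta_{i+1}\partial_{\theta_i}$, because $N_0$ acts on $N_0\backslash N$ through its adjoint action on $\mathfrak n_1$. For $i=n$ it is nonzero at the origin and has weight $\epsilon_n$, so it is a nonzero multiple of $\partial_{\theta_n}$. In both cases $p(e_i^R)$ is a nonzero multiple of $|\alpha_i\rangle\in\mathcal E$.

Under (4.2), $|\alpha_i\rangle\otimes|-\alpha_i\rangle$ becomes $|0\rangle\otimes|\frac ab\alpha_i\rangle$. Applying $p$ to $Q_ic=0$ therefore gives $\bar Q_i\,p(c)=0$ for $c\in C$. By (F2), $p(C)\subset\mathcal W^\ell$ at generic level.

In each degree, $C$ is the kernel of a linear map between fixed finite-dimensional spaces, depending polynomially on $k$. By Lemma 1(i), its dimension at our level equals its dimension at every irrational level. So every element of $C$ is a limit of elements of commutants at generic levels. Both $p$ and $\mathcal W^\ell\subset F$ vary continuously, so the inclusion holds at our level too. ∎

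## 5. Proof of (1), (2) and (3)

**Part (1).** By Lemma 2(i), $V^k(\mathfrak s)$ acts on $A$ through $L_k(\mathfrak s)$, and the commutant $S_0A$ has the character of $\mathcal W_\ell$. The decomposition also gives an $S_0A$-linear projection $A\to S_0A$.

We first show that $S_0A$ is simple. Let $K$ be a nonzero ideal of it. Since $A$ is simple, $\mathbf 1$ is a sum of terms $x_{(m)}c$ of degree zero, with $x\in A$ and $c\in K$ [LL, Proposition 4.5.6]. As $A$ has no negative degrees, skew-symmetry gives $x_{(m)}c=\pm c_{(m)}x$. Projecting to $S_0A$ shows that $\mathbf 1\in K$.

The algebra $C$ is non-negatively graded with $C_0=\mathbb C$, so it has a unique maximal graded ideal $\mathfrak m$. By exactness $S_0A$ is a quotient of $C$, so $S_0A=C/\mathfrak m$. The kernel $\mathfrak k$ of $C\to\mathcal W^\ell\to\mathcal W_\ell$ lies in $\mathfrak m$. Thus, coefficient by coefficient,
$$\operatorname{ch}\mathcal W_\ell=\operatorname{ch}C/\mathfrak m\le\operatorname{ch}C/\mathfrak k\le\operatorname{ch}\mathcal W_\ell.$$
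So $p$ induces an isomorphism $S_0A\cong\mathcal W_\ell$. The conformal vectors correspond, because both give the grading and $\dim(\mathcal W_\ell)_2\le1$.

**Part (2).** By Proposition 3, $S_\lambda L_\mu$ is a graded $C$-subquotient of $F_{\lambda,\mu}$. By Lemma 2(i) it has the character of $\mathbf L_{\lambda,\mu}$, so it contains the top line of $F_{\lambda,\mu}$.

The $C$-submodule of $F_{\lambda,\mu}$ generated by that line has a unique simple graded quotient. This quotient is $\mathbf L_{\lambda,\mu}$, by (F2) and because $C\to\mathcal W_\ell$ is onto. Hence $\mathbf L_{\lambda,\mu}$ is a subquotient of $S_\lambda L_\mu$. Their characters agree, so they are isomorphic.

**Part (3).** Assume (H). Up to parity, a simple ordinary $A$-module is some $L_\mu$ with $\mu\in P_+$. By (1) and Lemma 2(ii), $\mu\in J$.

Conversely, let $\mu\in J$. Let $\bar V$ be the quotient of $V^k(\mathfrak g)$ by the annihilator of $L_\mu$, and let $Z=\ker(\bar V\to A)$. By (2), both $\mathfrak m$ and the maximal ideal of $V^k(\mathfrak s)$ vanish in $\bar V$. So $S_0Z=0$, and $Z$ is an $L_k(\mathfrak s)$-module.

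If $Z\ne0$, it has a simple subquotient $L_\nu$ with $\nu\in P_+$. Lemma 2 gives $\nu\in J$ and then $S_0L_\nu\ne0$. This contradicts exactness of $S_0$. Hence $\bar V=A$, and $L_\mu$ is an $A$-module. ∎

## 6. Proof of (4)

Assume (H). We use $\mathbb Z/2$-graded modules and even maps; an odd map is an even map to the parity shift. Let $\mathcal S$ be the category of ordinary $L_k(\mathfrak s)$-modules, regarded as even. Let $\mathcal B$ be the fusion category of $\mathbb Z/2$-graded ordinary $\mathcal W_\ell$-modules.

**(F5) Extensions** [CKL, CKM1, CKM2]. The category $\mathcal C=\mathcal S\boxtimes\mathcal B$ is a vertex tensor category, and a conformal extension $A$ lying in it is a commutative algebra object. Its module objects form a monoidal category $\mathcal C_A$. The local ones are exactly the vertex superalgebra $A$-modules lying in $\mathcal C$, with their vertex tensor structure. Induction $X\mapsto A\otimes X$ is monoidal and left adjoint to restriction. It is braided on objects whose inductions are local.

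By (1) and (F3), every ordinary $A$-module lies in $\mathcal C$. We regard $\mathcal S$ and $\mathcal B$ as subcategories of $\mathcal C$. The functor $S_0:\mathcal C\to\mathcal B$ is exact and satisfies
$$S_0A=\mathbf 1,\qquad S_0(M\otimes X)=S_0M\otimes X\quad(X\in\mathcal B).$$
By adjunction, induction is therefore fully faithful on $\mathcal B$. Induced modules are projective, because $\mathcal C$ is semisimple.

**Lemma 4.** *If $X\in\mathcal B$ is simple, then $A\otimes X$ is simple in $\mathcal C_A$.*

*Proof.* Let $M\subset A\otimes X$ be a nonzero submodule. Since $X$ is rigid, the inclusion corresponds to a nonzero $A$-linear map $M\otimes X^*\to A$. This map is onto because $A$ is simple. Applying $S_0$ gives a surjection $S_0M\otimes X^*\to\mathbf 1$. So $S_0M$ is a nonzero subobject of $S_0(A\otimes X)=X$. Hence $M$ contains $X$, which generates $A\otimes X$. ∎

For $\mu\in J$, part (2) and adjunction give a nonzero map $A\otimes\mathbf L_{0,\mu}\to L_\mu$. Both sides are simple, so
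$$L_\mu\cong A\otimes\mathbf L_{0,\mu}.$$
By (3), all simple ordinary $A$-modules are therefore projective. Ordinary modules have finite length, so their category is semisimple.

Let $\mathcal B_J\subset\mathcal B$ consist of the finite sums of the $\mathbf L_{0,\mu}$, $\mu\in J$, and their parity shifts. Induction is an equivalence from $\mathcal B_J$ to ordinary $A$-modules, with inverse $S_0$.

If $X,Y\in\mathcal B_J$, then $A\otimes X\otimes Y\cong(A\otimes X)\otimes_A(A\otimes Y)$ is local. Applying $S_0$ shows that $X\otimes Y\in\mathcal B_J$. A full monoidal subcategory of a fusion category that is closed under sums and summands is closed under duals [EGNO, §4.11]. So $\mathcal B_J$ is a braided fusion category, and the equivalence is braided monoidal by (F5). This completes the proof of the Theorem. ∎

## 7. A consequence for $\mathfrak{sp}_{2n}$

Lemma 4 also gives the rigidity statement of [CGL, Corollary 4.3], without the theorem of [M].

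**Corollary.** *Under (H), the category $\mathcal S$ is rigid.*

*Proof.* Write $A=\bigoplus U_\lambda\boxtimes X_\lambda$, where $X_\lambda$ is $\mathbf L_{\lambda,0}$ with parity $\sum\lambda_i$.

Suppose $X_\lambda\cong\mathbf 1$. Then $\sum\lambda_i$ is even. Equality of central characters gives $\xi_\lambda-\eta_0=w(\xi_0-\eta_0)$ for some $w\in W$. Put $\tau=\xi_\lambda-w\xi_0=\eta_0-w\eta_0$. Both $a\tau$ and $b\tau$ lie in $\mathbb Z^n$, hence so does $\tau$. Moreover $a\tau=2u\tau/v$ has even coordinate sum. These conditions force $\tau\in\Gamma$. The element $x\mapsto wx+\tau$ of $G$ fixes the interior point $\eta_0$ of the alcove, so it is trivial and $\lambda=0$.

By adjunction, induction is therefore fully faithful on $\mathcal S$. The simple module $A\otimes X_\lambda^*$ contains $U_\lambda\boxtimes\mathbf 1$, so there is a surjection $A\otimes U_\lambda\to A\otimes X_\lambda^*$. It splits by projectivity. It is an isomorphism because $\operatorname{End}_A(A\otimes U_\lambda)=\mathbb C$.

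Thus $\mathcal S$ is monoidally equivalent to the full subcategory of $\mathcal B$ with simple objects $X_\lambda^*$. That subcategory is rigid by [EGNO, §4.11]. ∎
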